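\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{co}}
\newcommand\op{\operatorname{op}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Universality of simple Hopf algebras]{Universality of simple finite dimensional Hopf algebras}
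\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite dimensional Hopf algebra $H$ over an algebraically closed field is a Hopf subalgebra of a simple finite dimensional Hopf algebra from which $H$ can be reconstructed. Hence classifying the simple Hopf algebras, which are the factors in the Jordan-H\"older theorem, amounts to classifying all finite dimensional Hopf algebras. We then answer a question of S.~Natale by characterizing, in characteristic zero, the Hopf algebras that occur as upper or lower composition factors. In every characteristic we determine the tensor factors of such Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

H\"older's program divides the study of finite groups into two problems: to list the simple groups, and to describe how they can be assembled. The division is useful because simple groups are rare. There are at most two of any given order, while there are at least $2^{2r^2(r-6)/27}$ groups of order $2^r$ \cite{higman}.

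Let $k$ be an algebraically closed field. All Hopf algebras in this paper are finite dimensional over $k$. A Hopf algebra is \emph{simple} if its only normal Hopf subalgebras are $k$ and itself. Answering a question of Andruskiewitsch \cite[Question 2.1]{andrus}, Natale proved that every Hopf algebra has well-defined simple composition factors \cite[Theorem 1.2]{jh}. The next step of the program would be to classify the simple Hopf algebras.

Few results on this problem are available; see the survey \cite{survey}. Nikshych showed that every twist of the group algebra of a simple group is simple \cite{nik}. Galindo and Natale found simple twists of symmetric groups and of some supersolvable groups \cite{GN}. The simple semisimple Hopf algebras of dimension $60$ are classified in \cite{sixty}.

Our first main result shows that the problem contains the whole classification problem. We write $\A_m$ for the alternating group.

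\begin{theorem}\label{universal}\emph{(Universality of simple Hopf algebras.)}
To every Hopf algebra $H\neq k$ one can associate a simple Hopf algebra $\widehat H$ with the following properties:

(i) $H$ is a Hopf subalgebra of $\widehat H$.

(ii) $H$ can be reconstructed from $\widehat H$. In particular, $\widehat H\cong\widehat{H'}$ implies $H\cong H'$.

(iii) $\dim\widehat H$ divides $|\A_9|\,|\A_{10}|\,(\dim H)^{19}$. If $k$ has characteristic zero and $H$ is semisimple, then $\widehat H$ is semisimple.
\end{theorem}

Part (i) has a counterpart for groups, since every finite group embeds in an alternating group. Part (ii) has none. It implies that, up to a polynomial change of the dimension, there are as many simple Hopf algebras as Hopf algebras (Corollary \ref{count}).

The Hopf algebra $\widehat H$ is a twist of a quotient of the tensor product of two wreath products, one built on $H$ and one on its dual. The idea of destroying normality by a twist supported on an abelian subgroup comes from \cite{GN,GN2}. We combine it with the twist that underlies the Drinfeld double, which ties the two wreath products together and keeps a record of $H$.

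Natale also proved a Jordan-H\"older theorem for lower and upper composition series. Their factors need not be simple, and she asked for an intrinsic characterization of the Hopf algebras that arise in this way \cite[Introduction and Question 5.7]{jh}, \cite[Subsection 3.4]{survey}. Our answer uses the twisted automorphisms studied by Davydov \cite{davydov}. A \emph{twisted automorphism} of $M$ is a pair $(\theta,J)$, where $J$ is a twist of $M$ and $\theta:M\to M^J$ is an isomorphism of Hopf algebras. Modulo inner ones, these pairs form a group $\Out M$, which acts on the set of Hopf ideals of $M$; see Subsection \ref{twaut}.

\begin{definition}\label{def-char}
A Hopf algebra $M\neq k$ is \emph{characteristically simple} if there is a finite subgroup of $\Out M$ that does not stabilize the ideal $MN^+$ of any normal Hopf subalgebra $k\subsetneq N\subsetneq M$.
\end{definition}

Lower and upper composition factors are dual to each other, so we state the results for upper ones. Let $Z(M)$ denote the \emph{Hopf center} of $M$, that is, its largest central Hopf subalgebra.

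\begin{theorem}\label{factors}
Assume that $k$ has characteristic zero. A Hopf algebra $M\neq k$ is an upper composition factor of some Hopf algebra if and only if $M$ is commutative or characteristically simple.
\end{theorem}

A characteristically simple finite group is a direct power of a simple group. For Hopf algebras there is no such restriction:

\begin{theorem}\label{tensor}
Let $k$ have any characteristic and let $M$ be a Hopf algebra. There exists a Hopf algebra $M'$ such that $M\otimes M'$ is an upper composition factor of some Hopf algebra if and only if one of the following holds:

(a) $M^*$ is a group algebra;

(b) $k$ has positive characteristic and $M^*$ is a restricted enveloping algebra;

(c) $Z(M)=k$.
\end{theorem}

The proof of Theorem \ref{tensor} relies on Theorem \ref{universal}. In positive characteristic we do not obtain the exact analogue of Theorem \ref{factors}; see Remark \ref{charp}.

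Section \ref{prelim} collects facts on normality, twisting and the Hopf center. Theorem \ref{universal} is proved in Section \ref{simple}. In Section \ref{minimal} we study minimal normal Hopf subalgebras, and in Section \ref{upper} we deduce Theorems \ref{factors} and \ref{tensor}.

\section{Preliminaries}\label{prelim}

We denote the antipode by $\Ss$ and the left adjoint action by $h.x=h_{(1)}x\Ss(h_{(2)})$. An algebra map is called \emph{trivial} on a subalgebra if it agrees there with $x\mapsto\epsilon(x)1$. The image of a Hopf algebra under a Hopf algebra map is a Hopf subalgebra, and every subbialgebra or bi-ideal of a Hopf algebra is a Hopf subalgebra or Hopf ideal.

\subsection{Normal Hopf algebra maps}\label{normal}
Let $\pi:X\to Q$ be a surjective Hopf algebra map, and put
\begin{align*}
X^{\co\pi}&=\{x\in X:(\id\otimes\pi)\Delta(x)=x\otimes1\},\\
{}^{\co\pi}X&=\{x\in X:(\pi\otimes\id)\Delta(x)=1\otimes x\}.
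\end{align*}
The subalgebra $X^{\co\pi}$ is a left coideal, it is stable under the left adjoint action, and $\pi$ is trivial on it. The subalgebra ${}^{\co\pi}X$ is a right coideal. Both have dimension $\dim X/\dim Q$, and
\[\ker\pi=X(X^{\co\pi})^+=X({}^{\co\pi}X)^+.\]
See \cite{NZ,skryabin,takeuchi} and \cite[Sections 2 and 3]{jh}. Thus $\pi$ is injective if and only if $X^{\co\pi}=k$. Another Hopf algebra map $p$ factors through $\pi$ if and only if $p$ is trivial on $X^{\co\pi}$.

The map $\pi$ is \emph{normal} if $X^{\co\pi}={}^{\co\pi}X$. The restriction of a normal map to a Hopf subalgebra is normal. Normal maps correspond bijectively to normal Hopf subalgebras $N$, by $N=X^{\co\pi}$ and $Q=X/XN^+$. A Hopf subalgebra $N$ is normal if and only if it is stable under the left adjoint action, if and only if $XN^+=N^+X$.

\subsection{Twisting}\label{twisting}
A \emph{twist} of $X$ is an invertible element $J\in X\otimes X$ such that $(\epsilon\otimes\id)J=(\id\otimes\epsilon)J=1$ and
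\[(J\otimes1)(\Delta\otimes\id)(J)=(1\otimes J)(\id\otimes\Delta)(J).\]
The algebra $X$ with comultiplication $\Delta^J(x)=J\Delta(x)J^{-1}$ is a Hopf algebra $X^J$, and the element $m(\Ss\otimes\id)(J^{-1})$ is invertible \cite[Theorem 2.3.4]{majid}. A product of twists that lie in pairwise commuting Hopf subalgebras is a twist.

The Hopf algebras $X$ and $X^J$ have the same Hopf ideals. We therefore regard a quotient map $\pi:X\to Q$ as a quotient map of $X^J$ as well, and we write
\[\rho=(\id\otimes\pi)\Delta^J,\qquad\lambda=(\pi\otimes\id)\Delta^J.\]
Then $\pi$ is normal for $X^J$ if and only if, for all $x\in X$,
\begin{equation}\label{twnormal}
\rho(x)=x\otimes1\iff\lambda(x)=1\otimes x.
\end{equation}

We shall use two standard twists.

\begin{example}\label{canonical}
Let $H$ be a Hopf algebra, let $L=(H^*)^{\op}$, and let $R=\sum h_i\otimes h^i\in H\otimes L$ be the canonical element, where $(h_i)$ and $(h^i)$ are dual bases. Then $R$ is invertible, $(\Delta\otimes\id)R=R_{23}R_{13}$ and $(\id\otimes\Delta)R=R_{12}R_{13}$. Suppose that $H$ and $L$ are commuting Hopf subalgebras of $X$. Then $R_{12}$ and $R_{23}$ commute in $X^{\otimes3}$, so $R$ is a twist of $X$. For $X=H\otimes L$ this is dual to the description of the Drinfeld double in \cite{DT}.
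\end{example}

\begin{example}\label{abelian}
Let $\ell\in\{2,3\}$ be different from the characteristic of $k$, and let $V\cong\mathbb Z_\ell^2$ be a group of group-like elements of $X$. Write the character group $\widehat V$ additively, and let $e_a\in kV$, $a\in\widehat V$, be the primitive idempotents. Put $\beta(a,b)=\zeta^{a_1b_2}$, where $\zeta$ is a primitive $\ell$-th root of unity. Then $F=\sum_{a,b}\beta(a,b)\,e_a\otimes e_b$ is a twist.

Let $x\in X$ have weight $a$, that is, $vxv^{-1}=a(v)x$ for all $v\in V$. Then $e_bx=xe_{b-a}$, and therefore
\begin{equation}\label{weights}
F(x\otimes1)F^{-1}=x\otimes u_a,\qquad F(1\otimes x)F^{-1}=u'_a\otimes x,
\end{equation}
where $u_a=\sum_b\beta(a,b)e_b$ and $u'_a=\sum_b\beta(b,a)e_b$ belong to $V$. Note that $u_a=u'_a$ only if $a=0$.
\end{example}

\subsection{The Hopf center}
The Hopf center was introduced in \cite{notes}. It is unchanged by twisting, because $\Delta^J=\Delta$ on a central Hopf subalgebra. Its relation with the adjoint action is known \cite{CK,GeN}; we include a proof of the form that we need.

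\begin{lemma}\label{center}
Regard $X$ as an $X$-module by the adjoint action, and let $I$ be the annihilator of $\bigoplus_{j\geq0}X^{\otimes j}$. Then $I=XZ(X)^+$. In particular, if $Z(X)=k$, then no nonzero Hopf ideal annihilates the adjoint module.
\end{lemma}

\begin{proof}
The ideal $I$ is a Hopf ideal, and it contains $Z(X)^+$. Let $q:X\to X/I$ be the projection and let $x\in{}^{\co q}X$. For $y\in X$ we have $xy=(x_{(1)}.y)x_{(2)}=yx$. Hence the right coideal ${}^{\co q}X$ is central. It follows that $\Delta(x)$ commutes with $X\otimes1$ and with $\Delta(X)$, which together generate $X\otimes X$. So the elements $f(x_{(1)})x_{(2)}$, with $f\in X^*$ and $x\in{}^{\co q}X$, are central. They span a subcoalgebra containing ${}^{\co q}X$. Thus ${}^{\co q}X\subseteq Z(X)$ and $I\subseteq XZ(X)^+$.

Finally, a Hopf ideal that annihilates a module annihilates all its tensor powers.
\end{proof}

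\begin{lemma}\label{product}
Let $\pi:X=X_1\otimes\dots\otimes X_r\to Q$ be a surjective Hopf algebra map. If $Z(X_i)=k$ and $\pi$ is injective on $X_i$, then the projection $p_i:X\to X_i$ factors through $\pi$. If this holds for every $i$, then $\pi$ is injective.
\end{lemma}

\begin{proof}
The Hopf subalgebra $\pi(X_i)\cong X_i$ is stable under the adjoint action of $Q$, and $X$ acts on it through $p_i$ and the adjoint action of $X_i$. Hence the Hopf ideal $p_i(\ker\pi)$ annihilates the adjoint module of $X_i$, and it vanishes by Lemma \ref{center}. The last assertion holds because $\ker\pi$ is a coideal and $(p_1\otimes\dots\otimes p_r)\Delta^{(r-1)}=\id$.
\end{proof}

\section{Embeddings into simple Hopf algebras}\label{simple}

\subsection{Reduced wreath products}
Let $H$ be a Hopf algebra, $m\geq9$ and $\Gamma=\A_m$. We write $h^{(i)}$ for the element $h\in H$ placed in the $i$-th factor of $H^{\otimes m}$, and $H_i$ for that factor. The wreath product $H^{\otimes m}\rtimes k\Gamma$ is the Hopf algebra in which the elements of $\Gamma$ are group-like and $\gamma h^{(i)}\gamma^{-1}=h^{(\gamma i)}$. Let $p$ be its projection onto $k\Gamma$.

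Call a Hopf ideal $I$ of the wreath product \emph{admissible} if $I\subseteq\ker p$ and $I\cap H_1H_2=0$. The zero ideal is admissible. Choose a maximal admissible ideal and let $W=W_m(H)$ be the quotient. We keep the notation $p$, $h^{(i)}$, $H_i$ in $W$. Conjugating by $\Gamma$, we see that $H_iH_j\cong H\otimes H$ in $W$ for all $i\neq j$.

Let $B=H_1\cdots H_m\subseteq W$. Then $W=\bigoplus_{\gamma\in\Gamma}B\gamma$, and this is the grading defined by the coaction $(p\otimes\id)\Delta$. Let $\Gamma_1\cong\A_{m-1}$ be the stabilizer of the index $1$.

\begin{lemma}\label{fixed}
Let $q:W\to W'$ be a surjective Hopf algebra map through which $p$ factors. If $\Gamma_1$ centralizes $W^{\co q}\cap H_2H_3$, then $q$ is injective.
\end{lemma}

\begin{proof}
Identify $H_2H_3$ with $H\otimes H$, and let $Y=W^{\co q}\cap H_2H_3$. This is a left coideal of $H\otimes H$. Let $x=\sum a\otimes b\in Y$ and $\gamma=(345)$. Since $\Delta(x)\in H_2H_3\otimes Y$ and $\gamma$ centralizes $Y$,
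\[\epsilon(x)1=\Ss(x_{(1)})\,\gamma x_{(2)}\gamma^{-1}=\sum\epsilon(a)\,\Ss(b_{(1)})^{(3)}\,b_{(2)}^{(4)}.\]
This is an equality in $H_3H_4\cong H\otimes H$. Applying $\epsilon\otimes\id$ to it, we get $\sum\epsilon(a)b=\epsilon(x)1$. So $\epsilon\otimes\id$ is trivial on $Y$. Using $(245)$ instead, we find that $\id\otimes\epsilon$ is trivial on $Y$. Therefore
\[x=(\id\otimes\epsilon)(x_{(1)})\otimes(\epsilon\otimes\id)(x_{(2)})=(\id\otimes\epsilon)(x)\otimes1=\epsilon(x)\,1\otimes1.\]
Thus $Y=k$, and $q$ is injective on $H_2H_3$. By conjugation it is injective on $H_1H_2$. The kernel of the map from the wreath product to $W'$ is then admissible, and $q$ is injective by maximality.
\end{proof}

\begin{corollary}\label{centerless}
$Z(W)=k$.
\end{corollary}

\begin{proof}
The map $p$ is trivial on $Z(W)$, because $Z(k\Gamma)=k$. Apply Lemma \ref{fixed} to $W\to W/WZ(W)^+$.
\end{proof}

\begin{lemma}\label{dichotomy}
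Let $C$ be any Hopf algebra and let $\pi:W\otimes C\to Q$ be a surjective Hopf algebra map. Then exactly one of the following holds:

(i) $p\otimes\epsilon$ factors through $\pi$.

(ii) $\pi(W)$ is commutative.

In case (ii), $\pi(\gamma)=1$ for all $\gamma\in\Gamma$, and $\pi(h^{(i)})$ does not depend on $i$.
\end{lemma}

\begin{proof}
The two conditions exclude each other, since $k\Gamma$ is not commutative. Suppose that (i) fails. Then $p\otimes\epsilon$ is not trivial on $Y=(W\otimes C)^{\co\pi}$. As $Y$ is a left coideal, it is a graded subspace of $W\otimes C=\bigoplus_\gamma(B\otimes C)\gamma$. So $Y$ contains an element $b\gamma$ with $\gamma\neq1$, $b\in B\otimes C$ and $\epsilon(b)\neq0$.

From $\pi(b\gamma)=\epsilon(b)1$ we obtain $\pi(\gamma^{-1})\in\pi(B\otimes C)$. The elements of $\Gamma$ that $\pi$ sends into $\pi(B\otimes C)$ form a normal subgroup, which must be $\Gamma$. Hence $Q$ is generated by the pairwise commuting Hopf subalgebras $Q_i=\pi(H_i)$ and $\pi(C)$.

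It follows that each $Q_i$ is stable under the adjoint action of $Q$. Since $\pi(\gamma)$ is group-like, $Q_{\gamma i}=\pi(\gamma)Q_i\pi(\gamma)^{-1}=Q_i$ for all $\gamma\in\Gamma$. So the $Q_i$ all coincide, and they are central in $Q$. Now $\pi(\Gamma)$ commutes with $Q_1$ and with $\pi(C)$, so it is central too. As $\Gamma$ is perfect, $\pi(\Gamma)=1$. This proves (ii) and the last assertion.
\end{proof}

\subsection{The construction}
Let $H\neq k$ and $L=(H^*)^{\op}$. Put
\[A=W_9(H),\qquad C=W_{10}(L),\]
and regard both as Hopf subalgebras of $A\otimes C$. Let $p_A:A\otimes C\to k\A_9$ and $p_C:A\otimes C\to k\A_{10}$ be the two projections.

In each of the groups $\A_9\subseteq A$ and $\A_{10}\subseteq C$, choose a subgroup isomorphic to $\mathbb Z_\ell^2$ that moves only indices in $\{4,\dots,9\}$. We may take the Klein group on $\{4,5,6,7\}$ if $\ell=2$, and $\langle(456),(789)\rangle$ if $\ell=3$. Call these subgroups $V$ and $V'$, and let $F$ and $F'$ be the twists of Example \ref{abelian}. Let $R\in H_1\otimes L_1$ be the twist of Example \ref{canonical}. The Hopf subalgebras $H_1L_1$, $kV$ and $kV'$ commute pairwise, so $J=RFF'$ is a twist. We define
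\begin{equation}\label{hat}
\widehat H=(A\otimes C)^J.
\end{equation}

Write $R=\sum r\otimes s$ and $R^{-1}=\sum r'\otimes s'$ in $H\otimes L$. Let $c\in\A_9$ and $d\in\A_{10}$ denote the $3$-cycle $(123)$ of each group. They commute with $V$ and $V'$. Hence
\begin{align}
\Delta^J(c)&=\sum r^{(1)}r'^{(2)}c\otimes(ss')^{(1)}c,\label{dc}\\
\Delta^J(d)&=\sum(rr')^{(1)}d\otimes s^{(1)}s'^{(2)}d.\label{dd}
\end{align}

\subsection{Simplicity}
In this subsection $\pi:A\otimes C\to Q$ is a surjective Hopf algebra map that is normal for $\widehat H$.

\begin{lemma}\label{injective}
If $\pi(A)$ is not commutative, then $\pi$ is injective on $A$. The same holds for $C$.
\end{lemma}

\begin{proof}
We give the proof for $A$; the proof for $C$ is identical. By Lemma \ref{dichotomy}, $p_A$ factors through $\pi$. Let
\[Y=(A\otimes C)^{\co\pi}\cap H_2\cdots H_9,\]
where the coinvariants are taken for the untwisted comultiplication. The space $Y$ is stable under conjugation by $\Gamma_1\supseteq V$. The Hopf subalgebra $H_2\cdots H_9$ commutes with $H_1L_1$ and with $V'$, so $\Delta^J(x)=F\Delta(x)F^{-1}$ for $x\in Y$.

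Let $0\neq x\in Y$ have weight $a\in\widehat V$. By \eqref{weights}, $\rho(x)=x\otimes\pi(u_a)$. The element $u_a$ is group-like in $\widehat H$, so $z=xu_a^{-1}$ satisfies $\rho(z)=z\otimes1$. By \eqref{twnormal} we have $\lambda(z)=1\otimes z$, and therefore
\[(p_A\otimes\id)\Delta^J(z)=1\otimes z.\]
On the other hand $(p_A\otimes\id)\Delta(x)=1\otimes x$, and \eqref{weights} gives
\[(p_A\otimes\id)\Delta^J(z)=u'_au_a^{-1}\otimes z.\]
Hence $u'_a=u_a$ and $a=0$.

We have shown that $V$ centralizes $Y$. Since $\Gamma_1$ is a simple group, it centralizes $Y$ as well. Lemma \ref{fixed} now applies to the restriction of $\pi$ to $A$.
\end{proof}

\begin{lemma}\label{trivial}
If $\pi(A)$ is commutative, then $\pi$ is trivial on $L_1$. If $\pi(C)$ is commutative, then $\pi$ is trivial on $H_1$.
\end{lemma}

\begin{proof}
Suppose that $\pi(A)$ is commutative. By Lemma \ref{dichotomy}, $\pi(c)=1$ and $\pi(r'^{(2)})=\pi(r'^{(1)})$. So \eqref{dc} and the relation $RR^{-1}=1\otimes1$ give $\lambda(c)=1\otimes c$. By \eqref{twnormal} we get $\rho(c)=c\otimes1$, that is,
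\[\sum r^{(1)}r'^{(2)}\otimes\pi\big((ss')^{(1)}\big)=1\otimes1\quad\text{in }H_1H_2\otimes Q.\]
Apply the counit to the tensor factor $H_2$. The result is $(\id\otimes\pi)R=1\otimes1$, which means that $\pi$ is trivial on $L_1$.

If $\pi(C)$ is commutative, then \eqref{dd} gives $\rho(d)=d\otimes1$ in the same way. Hence $\lambda(d)=1\otimes d$, and applying the counit to $L_2$ yields $(\pi\otimes\id)R=1\otimes1$.
\end{proof}

\begin{proposition}\label{issimple}
The Hopf algebra $\widehat H$ is simple.
\end{proposition}

\begin{proof}
Suppose that $\pi(A)$ is commutative. By Lemma \ref{trivial}, $\pi$ is trivial on $L_1\neq k$, so it is not injective on $C$. By Lemma \ref{injective}, $\pi(C)$ is commutative. The converse implication is proved in the same way. In this case $\pi$ is trivial on $H_1$, $L_1$, $\A_9$ and $\A_{10}$, which generate $A\otimes C$. So $Q=k$.

Otherwise neither image is commutative, and $\pi$ is injective on $A$ and on $C$ by Lemma \ref{injective}. Corollary \ref{centerless} and Lemma \ref{product} then show that $\pi$ is injective.
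\end{proof}

\subsection{Reconstruction}
The next proposition recovers $H$ in three steps, each of which refers only to the Hopf algebra structure of $\widehat H$.

\begin{proposition}\label{reconstruction}
Let $T=\widehat H$.

(i) Among the quotient Hopf algebras of $T$ that have no noncommutative quotient Hopf algebra of dimension $|\A_9|$, there is a largest one $T_0$.

(ii) Let $T_1=T_0/T_0Z(T_0)^+$. The canonical map $\varphi:T\to T_1$ is the projection $\epsilon\otimes\id:T\to C^{F'}$.

(iii) The smallest subspace $X\subseteq T_1$ such that $(\id\otimes\varphi)\Delta_T({}^{\co\varphi}T)\subseteq T\otimes X$ is a Hopf subalgebra isomorphic to $(H^*)^{\op}$.
\end{proposition}

\begin{proof}
(i). Let $\pi:A\otimes C\to Q$ be a quotient Hopf algebra. If $\pi(A)$ is not commutative, then $Q$ maps onto $k\A_9$, by Lemma \ref{dichotomy}. Suppose that $\pi(A)$ is commutative, hence central. In any noncommutative quotient of $Q$ the image of $C$ is noncommutative. By Lemma \ref{dichotomy} such a quotient maps onto $k\A_{10}$, so its dimension exceeds $|\A_9|$.

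The condition in (i) therefore says that $\pi(A)$ is commutative. Thus $T_0$ is the twist of $A_{\mathrm{ab}}\otimes C$ by the image of $J$, where $A_{\mathrm{ab}}$ is the largest commutative quotient of $A$.

(ii). The Hopf center is unchanged by twisting, and $Z(C)=k$. Hence $Z(T_0)=A_{\mathrm{ab}}\otimes1$.

(iii). We have $(\varphi\otimes\id)J=F'$ and $(\id\otimes\varphi)J=RF'$, and $A$ commutes with $V'$. The first formula gives $A\subseteq{}^{\co\varphi}T$, and equality holds by dimension. The second gives
\[(\id\otimes\varphi)\Delta^J(x)=R(x\otimes1)R^{-1}\in A\otimes L_1,\qquad x\in A.\]
So $X\subseteq L_1$. For $x=c$ the right hand side is $\sum r^{(1)}r'^{(2)}c\otimes(ss')^{(1)}$. If we cancel $c$ and apply the counit to $H_2$, we obtain $R$, whose second tensorands span $L_1$. Hence $X=L_1$. As $L_1$ commutes with $V'$, it is a Hopf subalgebra of $C^{F'}$ isomorphic to $L$.
\end{proof}

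\begin{proof}[Proof of Theorem \ref{universal}]
The Hopf algebra \eqref{hat} is simple by Proposition \ref{issimple}. Its subalgebra $H_2\cong H$ commutes with $H_1L_1$, $V$ and $V'$, so $\Delta^J=\Delta$ on $H_2$. This proves (i). Part (ii) is Proposition \ref{reconstruction}.

The dimension of a quotient Hopf algebra divides the dimension of the Hopf algebra, which gives the first claim in (iii). If $H$ is semisimple and $k$ has characteristic zero, then $L$ is semisimple \cite{LR}. Both wreath products are then semisimple algebras, and so is the quotient $A\otimes C$ of their tensor product.
\end{proof}

\subsection{Consequences}

\begin{corollary}
Let $H$ be a Hopf algebra.

(i) $H$ is a quotient of a simple Hopf algebra.

(ii) The composition factors of $H$ occur, with their multiplicities, among those of a twist of a simple Hopf algebra.
\end{corollary}

\begin{proof}
We may assume that $H\neq k$. Simplicity is preserved by duality, so (i) follows from Theorem \ref{universal} applied to $H^*$. For (ii), observe that each term of the series $H_2\subseteq H_1\cdots H_9\subseteq A\subseteq A\otimes C$ is normal in the next one, and that $A\otimes C$ is a twist of $\widehat H$.
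\end{proof}

In characteristic zero there are finitely many semisimple Hopf algebras of each dimension \cite{stefan}. Let $h(N)$ be the number of isomorphism classes of those of dimension at most $N$, and let $s(N)$ be the number of simple ones among them.

\begin{corollary}\label{count}
We have $h(N)\leq s(|\A_9|\,|\A_{10}|\,N^{19})+1$. There is a constant $\kappa>0$ such that $s(N)\geq N^{\kappa(\log N)^2}$ for all large $N$.
\end{corollary}

\begin{proof}
The first inequality follows from parts (ii) and (iii) of Theorem \ref{universal}. The second follows from the first, since the group algebras of the groups of order $2^r$ give $h(2^r)\geq2^{2r^2(r-6)/27}$ \cite{higman}.
\end{proof}

\begin{remark}
Any property that is inherited by Hopf subalgebras holds for all Hopf algebras as soon as it holds for the simple ones. Theorem \ref{universal} does not exclude a classification under a stronger notion of simplicity, such as one that is invariant under twisting.
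\end{remark}

\section{Minimal normal Hopf subalgebras}\label{minimal}

A normal Hopf subalgebra $M\neq k$ of $H$ is \emph{minimal} if the only normal Hopf subalgebras of $H$ contained in $M$ are $k$ and $M$. We allow $M=H$.

\subsection{The adjoint action on a normal Hopf subalgebra}
Let $M$ be a normal Hopf subalgebra of $H$, regarded as an $H$-module by the adjoint action. Let $I$ be the annihilator in $H$ of $\bigoplus_{j\geq0}M^{\otimes j}$, and let $\overline H=H/I$. A Hopf algebra map $q$ is \emph{cocentral} if $h_{(1)}\otimes q(h_{(2)})=h_{(2)}\otimes q(h_{(1)})$ for all $h$. A statement related to the next lemma, for exact factorizations of fusion rings, appears in \cite{MPP}.

\begin{lemma}\label{adjoint}
(i) $Z(M)$ is normal in $H$.

(ii) If $M$ is commutative, then $\overline H$ is cocommutative.

(iii) If $Z(M)=k$, then $M$ embeds in $\overline H$, and the map $q:\overline H\to\overline H/\overline HM^+$ is cocentral.
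\end{lemma}

\begin{proof}
By Lemma \ref{center}, $I\cap M=MZ(M)^+=Z(M)^+M$. This subspace is stable under both adjoint actions of $H$, so $H(I\cap M)=(I\cap M)H$. Hence $HZ(M)^+=Z(M)^+H$. This proves (i) and the first claim in (iii).

For every $H$-module $X$, the map
\[M\otimes X\to X\otimes M,\qquad m\otimes x\mapsto m_{(1)}x\otimes m_{(2)},\]
is $H$-linear. If $M$ acts trivially on $X$, this map is the flip. In that case the flip $M^{\otimes j}\otimes X\to X\otimes M^{\otimes j}$ is $H$-linear for all $j$. Therefore $h_{(1)}\otimes h_{(2)}-h_{(2)}\otimes h_{(1)}$ acts as zero on $\overline H\otimes X$ for all $h\in H$. Taking $X=\overline H/\overline HM^+$ we obtain (iii). If $M$ is commutative, then it acts trivially on $\overline H$, and taking $X=\overline H$ we obtain (ii).
\end{proof}

\subsection{The commutative case}

\begin{proposition}\label{commutative}
A commutative Hopf algebra $M\neq k$ is a minimal normal Hopf subalgebra of some Hopf algebra if and only if $M^*$ is a group algebra or a restricted enveloping algebra.
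\end{proposition}

\begin{proof}
Write $M=\Oo(G)$, where $G$ is a finite group scheme, and let $\mm=M^+$. The dual $M^*$ is a group algebra exactly when $M$ is reduced, which is automatic in characteristic zero. In characteristic $p$, it is a restricted enveloping algebra exactly when $x^p=0$ for all $x\in\mm$. In the latter case $M\cong k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, and closed subgroups of $G$ are determined by their Lie algebras. See \cite[II, \S7 and III, \S3]{DG}.

Suppose that $M$ is minimal normal in $H$ and that $k$ has characteristic $p$. By Lemma \ref{adjoint} (ii), the adjoint action corresponds to an algebra map $M\to M\otimes\overline H{}^*$ between commutative algebras. So the Hopf subalgebra $\{x^p:x\in M\}$ is stable under this action, and it is normal in $H$. It equals $M$ or $k$. In the first case $M$ is reduced, and in the second $x^p=0$ for all $x\in\mm$.

For the converse we use bismash products \cite{matched}. An exact factorization $E=DG$ of finite group schemes gives a Hopf algebra $H=M\#kD$, in which $M$ is a normal Hopf subalgebra. Here $kD=\Oo(D)^*$ acts on $M=\Oo(D\backslash E)$ by translations. If $N\subseteq M$ is normal in $H$, then $MN^+=M\cap HN^+$ is a $D$-stable Hopf ideal of $M$. So it suffices to choose $E$ in such a way that $0$ and $\mm$ are the only $D$-stable Hopf ideals.

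If $G$ is a finite group, let $E$ be the symmetric group of the set $G$. It contains $G$ as the right translations, and we let $D$ be the stabilizer of the identity element. The only $D$-stable subgroups of $G$ are $1$ and $G$, as required.

If $M^*=u(\mathfrak g)$, let $\mathfrak e$ be the restricted Lie algebra of derivations of $M$. It contains $\mathfrak g$ as the left invariant derivations, and $\mathfrak e=\mathfrak d\oplus\mathfrak g$, where $\mathfrak d$ is the stabilizer of $\mm$. Take $kE=u(\mathfrak e)$ and $kD=u(\mathfrak d)$. The map $f\mapsto(e\mapsto\epsilon(ef))$ identifies $M$ with $\Hom_{u(\mathfrak d)}(u(\mathfrak e),k)$, so $\mathfrak d$ acts on $M$ in the tautological way. A nonzero Hopf ideal defines a subgroup with a smaller Lie algebra, so it is not contained in $\mm^2$. The derivations $x_i\partial/\partial x_j\in\mathfrak d$ act irreducibly on $\mm/\mm^2$. Hence a nonzero $D$-stable Hopf ideal maps onto $\mm/\mm^2$, and it equals $\mm$ by Nakayama's lemma.
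\end{proof}

\subsection{Twisted automorphisms}\label{twaut}
The twisted automorphisms of $M$ form a group under
\[(\theta,J)(\theta',J')=\big(\theta\theta',(\theta\otimes\theta)(J')J\big).\]
Let $U$ be the group of units $u\in M$ with $\epsilon(u)=1$. The formula $\partial u=(\Ad u,(u\otimes u)\Delta(u)^{-1})$ defines a group homomorphism, and $(\theta,J)\,\partial u\,(\theta,J)^{-1}=\partial\theta(u)$. The kernel of $\partial$ consists of the central group-like elements, and its cokernel is $\Out M$; see \cite{davydov}. A twisted automorphism acts on Hopf ideals through $\theta$, and $\partial U$ acts trivially.

\begin{remark}
The group $\Out M$ embeds in the group of isomorphism classes of tensor autoequivalences of $\Rep M$. If $M$ is semisimple and $k$ has characteristic zero, the latter group is finite \cite[Theorem 2.31]{ENO}. In that case one may use the whole of $\Out M$ in Definition \ref{def-char}.
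\end{remark}

The next two proofs use the correspondence between cocentral extensions and group actions on $\Rep M$; compare \cite{ty}.

\begin{proposition}\label{realization}
Let $M$ be noncommutative and characteristically simple. Then $M$ is a minimal normal Hopf subalgebra of some Hopf algebra.
\end{proposition}

\begin{proof}
For every twisted automorphism we have $\theta(Z(M))=Z(M^J)=Z(M)$. Since $Z(M)\neq M$, it follows that $Z(M)=k$. So $\partial$ is injective.

Let $\Gamma\subseteq\Out M$ be a finite subgroup as in Definition \ref{def-char}, and let $\widetilde\Gamma$ be its preimage in the group of twisted automorphisms. Let $H$ be the quotient of the skew group algebra $M\rtimes\widetilde\Gamma$ by the relations $u=\partial u$, for $u\in U$. It is a crossed product $H=\bigoplus_{\gamma\in\Gamma}Mt_\gamma$, where the $t_\gamma\in\widetilde\Gamma$ are representatives of the elements of $\Gamma$. For $m\in M$ and $t=(\theta,J)\in\widetilde\Gamma$, put
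\begin{equation}\label{cocentral}
\Delta(mt)=\Delta(m)J^{-1}(t\otimes t),\qquad\epsilon(mt)=\epsilon(m).
\end{equation}
The definitions of a twisted automorphism, of the group law and of $\partial$ show that these formulas give well-defined algebra maps. The twist equation gives coassociativity, so $H$ is a bialgebra.

For $t_\gamma=(\theta_\gamma,J_\gamma)$, let $w_\gamma$ be the unit $m(\Ss\otimes\id)(J_\gamma^{-1})$ of $M$. The linear map $mt_\gamma\mapsto t_\gamma^{-1}w_\gamma^{-1}\Ss(m)$ is a left convolution inverse of the identity. Since $H$ is finite dimensional, it is a Hopf algebra.

Let $N$ be a normal Hopf subalgebra of $M$. Then
\[HN^+=\bigoplus_\gamma\theta_\gamma(MN^+)\,t_\gamma,\qquad N^+H=\bigoplus_\gamma MN^+\,t_\gamma.\]
So $N$ is normal in $H$ if and only if $MN^+$ is $\Gamma$-stable. Hence $M$ is minimal normal in $H$.
\end{proof}

\begin{proposition}\label{necessary}
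Let $M$ be a noncommutative minimal normal Hopf subalgebra of $H$. Then $Z(M)=k$. If $k$ has characteristic zero, then $M$ is characteristically simple.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{adjoint} (i). By part (iii) of that lemma, $M$ is a normal Hopf subalgebra of $\overline H$ and the quotient map $q$ is cocentral. In particular the quotient is cocommutative. In characteristic zero it is therefore a group algebra $k\Gamma$.

The left and right coactions defined by $q$ give the same grading $\overline H=\bigoplus_\gamma\overline H_\gamma$, with $\overline H_1=M$. So each $\overline H_\gamma$ is both a left and a right coideal, that is, a subcoalgebra. Since the extension is cleft \cite{schneider}, we have $\overline H_\gamma=Mt_\gamma$ for a unit $t_\gamma$, and we may assume that $\epsilon(t_\gamma)=1$. Then $\Delta(t_\gamma)=J_\gamma^{-1}(t_\gamma\otimes t_\gamma)$ for an invertible element $J_\gamma\in M\otimes M$.

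Let $\theta_\gamma$ be the conjugation by $t_\gamma$ on $M$. Coassociativity and multiplicativity of $\Delta$ show that $(\theta_\gamma,J_\gamma)$ is a twisted automorphism. Since $t_\gamma t_\delta\in Ut_{\gamma\delta}$, the classes of these pairs form a finite subgroup of $\Out M$.

Let $N$ be a normal Hopf subalgebra of $M$ such that $MN^+$ is stable under this subgroup. As in the previous proof, $N$ is normal in $\overline H$. The adjoint action of $H$ on $M$ factors through $\overline H$, so $N$ is normal in $H$. Hence $N=k$ or $N=M$.
\end{proof}

\section{Upper and lower composition factors}\label{upper}

An upper composition series of $H$ is a series $H=H_{(0)}\to H_{(1)}\to\dots\to H_{(n)}=k$ of proper normal quotient maps that cannot be refined. Its factors are the coinvariant subalgebras of these maps \cite[Section 5]{jh}. The series cannot be refined exactly when each factor is a minimal normal Hopf subalgebra of the corresponding term. Hence $M$ is an upper composition factor of some Hopf algebra if and only if it is a minimal normal Hopf subalgebra of some Hopf algebra. The lower composition factors of $H^*$ are the duals of the upper composition factors of $H$ \cite[Remark 5.3]{jh}.

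\begin{proof}[Proof of Theorem \ref{factors}]
In characteristic zero, every commutative Hopf algebra is the dual of a group algebra. The theorem follows from Propositions \ref{commutative}, \ref{realization} and \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Suppose that $M\otimes M'$ is an upper composition factor. If it is not commutative, then its Hopf center is trivial by Proposition \ref{necessary}, and (c) holds. If it is commutative, then by Proposition \ref{commutative} it is reduced or all elements of its augmentation ideal satisfy $x^p=0$. Both properties pass to $M$, so (a) or (b) holds.

For the converse we may assume that $M\neq k$. In cases (a) and (b), Proposition \ref{commutative} allows us to take $M'=k$. Assume that $Z(M)=k$.

Let $L=(M^*)^{\op}$ and $K=\widehat L$. Then $K$ is simple and noncommutative, so $Z(K)=k$. By Theorem \ref{universal} we may regard $L$ as a Hopf subalgebra of $K$. The canonical element $R\in M\otimes L$ is a twist of $E=M\otimes K$. Consider the Hopf algebra
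\[P=E\otimes E^R,\]
which has $M$ as a tensor factor. We write $M_i$, $K_i$ and $R_i$, for $i=1,2$, for the copies of $M$, $K$ and $R$ in the two factors, so that $P=(E\otimes E)^{R_2}$. Let $\theta$ be the algebra automorphism that interchanges the two factors. Then $(\theta,R_1R_2^{-1})$ is a twisted automorphism of $P$ of order $2$.

By Proposition \ref{realization}, it suffices to prove the following claim: a surjective map $\pi:E\otimes E\to Q$ that is normal for $P$ and has $\theta$-stable kernel is either trivial or injective. Both $M_1$ and $K_1$ are Hopf subalgebras of $P$, so the restrictions of $\pi$ to them are normal. As $K$ is simple, $\pi$ is trivial or injective on $K_1$. By $\theta$-stability the same alternative holds on $K_2$. Put $G=(\pi\otimes\id)R_2\in Q\otimes K_2$.

Suppose that $\pi$ is trivial on $K_1$ and $K_2$. Then $(\id\otimes\pi)R_2=1\otimes1$, and for $x\in K_2$ we get
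\[\rho(x)=x\otimes1,\qquad\lambda(x)=G(1\otimes x)G^{-1}.\]
By \eqref{twnormal}, the second tensorands of $G$ are central in $K_2$. They span the Hopf subalgebra of $L$ dual to $\pi(M_2)$. Since $Z(K)=k$, we obtain $\pi(M_2)=k$. Then $\pi(M_1)=k$ as well, and $Q=k$.

Suppose now that $\pi$ is injective on $K_1$ and $K_2$. By Lemma \ref{product}, the projection $E\otimes E\to K_2$ factors through $\pi$. Let $N\subseteq M$ be the normal Hopf subalgebra of coinvariants of the restriction of $\pi$ to $M_1$. By $\theta$-stability, $(\pi\otimes\id)\Delta(x)=1\otimes x$ for every $x$ in the copy of $N$ inside $M_2$. Such an element commutes with $K_2$, so $\lambda(x)=G(1\otimes x)G^{-1}=1\otimes x$. By \eqref{twnormal}, $\rho(x)=x\otimes1$. Projecting the second tensorand to $K_2$, we get
\[R_2(x\otimes1)R_2^{-1}=x\otimes1.\]
So $x$ is central in $M_2$, and $N\subseteq Z(M)=k$. Thus $\pi$ is injective on each of the four tensor factors of $E\otimes E$, and it is injective by Lemma \ref{product}.
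\end{proof}

\begin{example}
The group algebra of the symmetric group $\mathbb S_3$ has trivial Hopf center. So it is a tensor factor of a noncommutative minimal normal Hopf subalgebra, although $\mathbb S_3$ is solvable. On the other hand, the group algebra of the quaternion group is not a tensor factor of any upper composition factor.

By Proposition \ref{commutative} and duality, the group algebra of every nontrivial finite group is a lower composition factor of some Hopf algebra.
\end{example}

\begin{remark}
The factors alone cannot tell whether a lower subnormal series is a composition series, unless they are all simple. Indeed, let $B_0,\dots,B_{n-1}$ be the factors of a lower composition series, and suppose that one of them is not simple. The Hopf algebra $B_0\otimes\dots\otimes B_{n-1}$ has a lower subnormal series with the same factors in the same order, and that series can be refined.
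\end{remark}

\begin{remark}\label{charp}
Characteristic zero was used in Proposition \ref{necessary} only to identify a cocommutative Hopf algebra with a group algebra. In positive characteristic one would need a version of Definition \ref{def-char} for finite group schemes, which we have not developed. Propositions \ref{commutative} and \ref{realization}, and Theorems \ref{universal} and \ref{tensor}, hold in every characteristic.
\end{remark}

\end{document}
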